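\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Pruitt's Estimates in Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin proved that Pruitt's bounds for the exit time of a random walk
from a ball form two pairs, one characterizing the Banach spaces of
type 2 and the other those of cotype 2. A short, self-contained proof of
both characterizations is given, including their asymptotic forms. It
rests on restarting the walk at its exit time, and uses no decoupling
inequality, concentration inequality or central limit theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $(B,\|\ \|)$ be a separable Banach space and let
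$S_n=X_1+\dots+X_n$, $S_0=0$, be a random walk in $B$ whose steps are
independent copies of a random variable $X$ with $P(X\ne0)>0$. For $r>0$
write $T_r=\inf\{n:\|S_n\|>r\}$ and
\begin{gather*}
G(r)=P(\|X\|>r),\qquad K(r)=r^{-2}E(\|X\|^2;\|X\|\le r),\\
M(r)=r^{-1}E(X;\|X\|\le r),\qquad h(r)=G(r)+K(r)+\|M(r)\|.
\end{gather*}

Pruitt \cite{p} showed that in Euclidean space the exit time $T_r$ is of
order $1/h(r)$, both in mean and in probability, uniformly in $r$ and in
the law of $X$. Griffin \cite{g} determined the Banach spaces in which
each half of this statement survives. To describe his answer, put
$\|Z\|_2=(E\|Z\|^2)^{1/2}$ for a real or $B$-valued random variable $Z$,
and let $L^2_0$ be the class of $B$-valued $Z$ with $\|Z\|_2<\infty$ and
$EZ=0$. The space $B$ is type 2 with constant $\tau\ge1$, respectively
cotype 2 with constant $\kappa\ge1$, if
\[
\Big\|\sum_j\xi_j\Big\|_2^2\le\tau^2\sum_j\|\xi_j\|_2^2,
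\quad\text{respectively}\quad
\sum_j\|\xi_j\|_2^2\le\kappa^2\Big\|\sum_j\xi_j\Big\|_2^2,
\]
for all finite families of independent $\xi_j\in L^2_0$. Griffin's
results are the next two theorems. Each displayed bound is to be read as
the assertion that it holds, with a single constant $c\in(0,\infty)$, for
all laws of $X$, all $r>0$ and all $n\ge1$.

\begin{thm}\label{T1}
Each of these conditions implies the other two:
\begin{gather}
B\text{ is type }2;\label{t1}\\
ET_r\ge \frac{c}{h(r)};\label{t2}\\
P(T_r\le n)\le cnh(r).\label{t3}
\end{gather}
\end{thm}

\begin{thm}\label{T2}
Each of these conditions implies the other two:
\begin{gather}
B\text{ is cotype }2;\label{c1}\\
ET_r\le \frac{c}{h(r)};\label{c2}\\
P(T_r>n)\le \frac{c}{nh(r)}.\label{c3}
\end{gather}
\end{thm}

In both theorems a constant for one condition yields constants for the
others, with no further dependence on $B$. Griffin also showed that
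asymptotic versions of the bounds, for $X\in L^2_0$ only, are equivalent
to the full ones. All of this is proved below; see Theorems \ref{T1a}
and \ref{T2a}.

The proof in \cite{g} calls on Klass's lower bound for randomly stopped
sums \cite{k}, de Acosta's bound for the variance of $\|S_n\|$ \cite{da},
the theorem of de Acosta and Gin\'e on moments in the central limit
theorem \cite{dag}, and the equivalence of cotype with Gaussian cotype,
which goes back to Maurey and Pisier \cite{mp}. Its longest step, the
passage from cotype 2 to the upper bounds, divides into three cases
according to the size of the drift.

The present proof dispenses with the first three of these results and
with the three cases, and it obtains the fourth result by a short direct
argument. The main point is to use cotype at a fixed time
$n\le ET_r/4$, and not at the random time $T_r$. A restarting argument
shows that at such a time the truncated walk has $L^2$ norm at most $8r$.
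This one bound controls the drift and the second moment together. The
same restarting argument gives the converse for type 2. Beyond elementary
probability we assume only Doob's maximal inequality.

Some parts of the earlier proofs were already short and have been kept,
with proofs included. Lemma \ref{L1} and the deduction of \eqref{A2} from
\eqref{c5} are from \cite{g}, and the proof that \eqref{t1} implies
\eqref{t3} is Pruitt's truncation argument in the form given there. Other
debts are noted where they arise. Section 4 contains an example bearing
on a question raised in \cite{g}.

\section{Preliminaries and General Results}

Since $G(r)+K(r)=E\min(1,\|X\|^2/r^2)$ and $\|M(r)\|\le1$, we have
$0<h(r)\le2$. For $X\in L^2_0$,
\[
r^2\|M(r)\|=r\|E(X;\|X\|>r)\|\le E(\|X\|^2;\|X\|>r)\to0,
\]
and so
\begin{equation}\label{hlim}
r^2h(r)\to\|X\|_2^2\quad\text{as }r\to\infty.
\end{equation}
For such $X$ the sequence $\|S_n\|^2$ is a submartingale, and Doob's
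inequality reads
\begin{equation}\label{doob}
P(T_r\le n)\le r^{-2}\|S_n\|_2^2.
\end{equation}
This inequality and the next two lemmas remain valid when $X=0$, so they
may be applied freely to truncated walks.

\begin{lem}\label{L1}
For all $r>0$ and $n\ge1$ we have $P(T_{2r}\le n)\le n/ET_r$.
\end{lem}

\begin{proof}
Let $p=P(T_{2r}\le n)$, which we may suppose positive. If $T_r>kn$, then
during each of the first $k$ blocks of $n$ steps the walk stays within
$2r$ of its position at the start of the block. The blocks are
independent, so
\[
ET_r\le n\sum_{k\ge0}P(T_r>kn)\le n\sum_{k\ge0}(1-p)^k=n/p.\qedhere
\]
\end{proof}

Set $S_n^*=\max_{k\le n}\|S_k\|$ and $X_n^*=\max_{k\le n}\|X_k\|$. The
second lemma is a form of Hoffmann-J\o rgensen's inequality \cite{hj};
see also Proposition 6.8 of \cite{lt}. The idea of restarting at the exit
time is the classical one, and for identically distributed steps it gives
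the moment bound at once.

\begin{lem}\label{L2}
If $\|X\|_2<\infty$ and $P(T_r\le n)\le1/4$, then
\[
\|S_n^*\|_2\le 2r+2\|X_n^*\|_2.
\]
\end{lem}

\begin{proof}
Let $T=T_r$. On $\{T\le n\}$ put $W=\max_{k\le n}\|S_{T+k}-S_T\|$, and
elsewhere put $W=0$. Before time $T$ the walk has norm at most $r$, and
$\|S_T\|\le r+X_n^*$ if $T\le n$. Hence $S_n^*\le r+X_n^*+W$. By the
strong Markov property $EW^2=P(T\le n)E(S_n^*)^2$, so
\[
\|S_n^*\|_2\le r+\|X_n^*\|_2+\tfrac12\|S_n^*\|_2.
\]
As $\|S_n^*\|_2\le n\|X\|_2<\infty$, the last term can be subtracted.
\end{proof}

The rest of this section is needed only for recovering type and cotype
from the exit time bounds. Let $\eps_j$ be random signs and let
$g,g_j,\gamma_l$ be standard normal variables. These are independent of
each other and of any other randomness in the sums in which they appear.
For $x_1,\dots,x_N\in B$, the function
$(a_j)\mapsto\|\sum_ja_j\eps_jx_j\|_2$ on $\mathbb R^N$ is convex and even
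in each coordinate. It is therefore nondecreasing in each $|a_j|$; this
is the contraction principle.

The conclusion of the next lemma is due to Maurey and Pisier \cite{mp}.
The proof follows the splitting argument of Proposition 9.14 in
\cite{lt}, but runs it directly from the Gaussian hypothesis.

\begin{lem}\label{L3}
Suppose $\sum_l\|y_l\|^2\le a^2\|\sum_l\gamma_ly_l\|_2^2$ for all finite
families $y_l\in B$. Then for all $x_1,\dots,x_N\in B$,
\[
\Big\|\sum_jg_jx_j\Big\|_2\le 9a\Big\|\sum_j\eps_jx_j\Big\|_2.
\]
\end{lem}

\begin{proof}
With $V_j$ independent and uniform on $(0,1)$, let
$R(p)=\|\sum_jI(V_j\le p)\eps_jx_j\|_2$. By contraction $R$ is
nondecreasing. Fix $k\ge1$, put $J_j=\lceil kV_j\rceil$, and apply the
hypothesis conditionally to the vectors $y_l=\sum_jI(J_j=l)\eps_jx_j$,
$1\le l\le k$. Each has $\|y_l\|_2=R(1/k)$, so by contraction
\[
kR(1/k)^2\le a^2\Big\|\sum_j\gamma_{J_j}\eps_jx_j\Big\|_2^2
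\le a^2R(1)^2\,E\max_{l\le k}\gamma_l^2 .
\]
Since $E\max_{l\le k}\gamma_l^2\le(E\sum_{l\le k}\gamma_l^4)^{1/2}
=\sqrt{3k}$, this gives $R(1/k)\le a(3/k)^{1/4}R(1)$. Now
$|g|\le\sum_{m\ge0}I(|g|>m)$, and $P(|g|>m)\le2^{-m}$ for every integer
$m\ge0$. By contraction and the triangle inequality,
\[
\Big\|\sum_jg_jx_j\Big\|_2=\Big\|\sum_j|g_j|\eps_jx_j\Big\|_2
\le\sum_{m\ge0}R(2^{-m})\le\frac{3^{1/4}aR(1)}{1-2^{-1/4}}\le9aR(1).
\qedhere
\]
\end{proof}

The following criterion is Proposition 2.1 of \cite{g}. As in that paper
we test it on a step chosen at random from finitely many directions.
Giving the step a normal multiplier removes the need for a limit theorem.

\begin{prop}\label{P}
$B$ is type 2 with constant $3a$ if
\begin{equation}\label{A1}
\limsup_{n\to\infty}n^{-1/2}\|S_n\|_2\le a\|X\|_2
\quad\text{for all }X\in L^2_0.
\end{equation}
$B$ is cotype 2 with constant $18a^2$ if
\begin{equation}\label{A2}
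\|X\|_2\le a\liminf_{n\to\infty}n^{-1/2}\|S_n\|_2
\quad\text{for all }X\in L^2_0.
\end{equation}
\end{prop}

\begin{proof}
Given $x_1,\dots,x_N\in B$, not all zero, let $X=\sqrt N\,g\,x_J$ with
$J$ uniform on $\{1,\dots,N\}$. Then $\|X\|_2^2=\sum_j\|x_j\|^2$. Let
$L_j$ be the number of the first $n$ steps that use the index $j$.
Conditioning on the indices shows that $n^{-1/2}S_n$ has the law of
$\sum_j(NL_j/n)^{1/2}g_jx_j$. Since $L_j$ is binomial,
\[
\|(NL_j/n)^{1/2}-1\|_2\le\|NL_j/n-1\|_2\le(N/n)^{1/2},
\]
and therefore $n^{-1/2}\|S_n\|_2\to\|\sum_jg_jx_j\|_2$. Under \eqref{A1},
Jensen's inequality now gives
\begin{equation}\label{R1}
E|g|\,\Big\|\sum_j\eps_jx_j\Big\|_2\le\Big\|\sum_j|g_j|\eps_jx_j\Big\|_2
\le a\Big(\sum_j\|x_j\|^2\Big)^{1/2},
\end{equation}
where $E|g|=\sqrt{2/\pi}>2/3$. Under \eqref{A2} the hypothesis of Lemma
\ref{L3} holds, and so
\begin{equation}\label{R2}
\Big(\sum_j\|x_j\|^2\Big)^{1/2}\le a\Big\|\sum_jg_jx_j\Big\|_2
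\le9a^2\Big\|\sum_j\eps_jx_j\Big\|_2.
\end{equation}

It remains to symmetrize. If $\xi_j\in L^2_0$ are independent, any subsum
of $\sum_j\xi_j$ is a conditional expectation of the whole sum, and so
has no larger $L^2$ norm. A fixed change of signs thus increases the norm
by a factor of at most 2, and so does its inverse. Hence
\[
\tfrac12\Big\|\sum_j\xi_j\Big\|_2\le\Big\|\sum_j\eps_j\xi_j\Big\|_2
\le2\Big\|\sum_j\xi_j\Big\|_2.
\]
Now square \eqref{R1} or \eqref{R2}, put $x_j=\xi_j$, and take
expectations.
\end{proof}

\section{Main Results}

The two theorems of this section contain Theorems \ref{T1} and \ref{T2}.
In every implication the new constant is an explicit function of the old
one, which gives the claim about constants made in Section 1.

\begin{thm}\label{T1a}
Conditions \eqref{t1}, \eqref{t2} and \eqref{t3} are equivalent to one
another, and to each of the following, understood to hold with a single
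constant $c\in(0,\infty)$ for all nonzero $X\in L^2_0$:
\begin{gather}
\liminf_{r\to\infty}\frac{ET_r}{r^2}\ge\frac{c}{\|X\|_2^2};\label{t4}\\
\limsup_{r\to\infty}\,\sup_{n\ge1}\frac{r^2P(T_r\le n)}{n}
\le c\|X\|_2^2.\label{t5}
\end{gather}
\end{thm}

\begin{proof}
Assume \eqref{t1}, with constant $\tau$. Let $U_n$ be the walk with steps
$Y_k=X_kI(\|X_k\|\le r)$. To prove \eqref{t3} with $c=16\tau^2$ we may
suppose $nh(r)\le1/2$. Then $\|EU_k\|=kr\|M(r)\|\le r/2$ for $k\le n$,
while $\|Y_1-EY_1\|_2^2\le4\|Y_1\|_2^2=4r^2K(r)$. By \eqref{doob} and
type 2,
\begin{align*}
P(T_r\le n)&\le P(X_n^*>r)+P\big(\max_{k\le n}\|U_k-EU_k\|>r/2\big)\\
&\le nG(r)+16\tau^2nK(r)\le16\tau^2nh(r).
\end{align*}

If \eqref{t3} holds and $n=\lfloor1/(2ch(r))\rfloor$, then
$P(T_r>n)\ge1/2$. Thus $ET_r\ge(n+1)/2\ge1/(4ch(r))$, which is
\eqref{t2}. Next, \eqref{t2} gives \eqref{t4} by \eqref{hlim}, and
\eqref{t4} gives \eqref{t5} because $P(T_r\le n)/n\le1/ET_{r/2}$ by Lemma
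\ref{L1}.

Finally assume \eqref{t5}, and take $r=\sqrt{8cn}\,\|X\|_2$. For large $n$
we have $P(T_r\le n)\le1/4$. Since $\|X_n^*\|_2\le\sqrt n\|X\|_2$, Lemma
\ref{L2} yields
\[
\|S_n\|_2\le(2\sqrt{8c}+2)\sqrt n\,\|X\|_2.
\]
So \eqref{A1} holds, and $B$ is type 2.
\end{proof}

\begin{thm}\label{T2a}
Conditions \eqref{c1}, \eqref{c2} and \eqref{c3} are equivalent to one
another, and to each of the following, understood to hold with a single
constant $c\in(0,\infty)$ for all nonzero $X\in L^2_0$:
\begin{gather}
\limsup_{r\to\infty}\frac{ET_r}{r^2}\le\frac{c}{\|X\|_2^2};\label{c4}\\
\limsup_{r\to\infty}\,\sup_{n\ge1}\frac{nP(T_r>n)}{r^2}
\le\frac{c}{\|X\|_2^2}.\label{c5}
\end{gather}
\end{thm}

\begin{proof}
Assume \eqref{c1}, with constant $\kappa$. This time let $U_n$ be the walk
with steps $Y_k=X_kI(\|X_k\|\le2r)$, and let $T'_s$ be its exit times. As
long as $S_n$ remains in the ball of radius $r$, all its steps have norm
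at most $2r$ and $S_n=U_n$. Hence $ET_r\le ET'_r$ and $ET_r\le1/G(2r)$.

Let $n$ be any integer with $1\le n\le ET_r/4$. Then $nG(2r)\le1/4$, and
$P(T'_{2r}\le n)\le1/4$ by Lemma \ref{L1}. Lemma \ref{L2}, applied to $U$
at radius $2r$, gives
\[
\|U_n\|_2\le8r.
\]
Consequently $n\|EY_1\|=\|EU_n\|\le8r$, and by cotype 2
\[
\sqrt n\,\|Y_1\|_2\le\sqrt n\,\|Y_1-EY_1\|_2+\sqrt n\,\|EY_1\|
\le\kappa\|U_n-EU_n\|_2+8r\le24\kappa r.
\]
To compare these bounds with $h$, write $u=\|X\|/r$. Then
$\|M(r)\|\le r^{-1}\|EY_1\|+E(u;1<u\le2)$. Since $1+u\le2u^2$ for $u>1$,
\[
h(r)\le G(2r)+r^{-1}\|EY_1\|+2r^{-2}\|Y_1\|_2^2.
\]
Therefore $nh(r)\le A$, where $A=9+2(24\kappa)^2$. We have shown that
every positive integer not exceeding $ET_r/4$ is at most $A/h(r)$. As
$h\le2$, it follows that
\[
ET_r\le4\Big(\frac{A}{h(r)}+1\Big)\le\frac{4A+8}{h(r)},
\]
which is \eqref{c2}.

Markov's inequality leads from \eqref{c2} to \eqref{c3} and from
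\eqref{c4} to \eqref{c5}, while \eqref{hlim} leads from \eqref{c2} to
\eqref{c4} and from \eqref{c3} to \eqref{c5}.

Finally assume \eqref{c5}, and take $r=\sqrt{n/(4c)}\,\|X\|_2$. For large
$n$ we have $P(T_r>n)\le1/2$, so by \eqref{doob}
\[
\|S_n\|_2^2\ge\frac{r^2}2=\frac{n\|X\|_2^2}{8c}.
\]
So \eqref{A2} holds, and $B$ is cotype 2.
\end{proof}

\section{Examples}

Nothing in this section is used above. Griffin asked whether, in an
arbitrary Banach space, some other function could take the place of $h$
in all four estimates. If the constants are to be independent of the law
of $X$, as Pruitt's are, the answer is no. Indeed, if a function $f$
satisfied $P(T_r\le n)\le cnf(r)$ and $ET_r\le c/f(r)$, then
$P(T_1=1)\,ET_1\le c^2$. This product can be arbitrarily large in $c_0$.

\begin{ex}
Let $(e_j)$ be the unit vectors of $c_0$, let $N=m^2$ with $m\ge2$, and
put
\[
X=\beta\Big(1+\frac2N\Big)e_J-\frac1N\sum_{j=1}^Ne_j,
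\]
where $\beta$ and $J$ are independent and uniform on $\{0,1\}$ and
$\{1,\dots,N\}$ respectively.
\end{ex}

Here $T_1=1$ exactly when $\beta_1=1$, so $P(T_1=1)=1/2$. On the other
hand, with probability at least $\frac12(1-\binom m2/N)\ge1/4$ we have
$\beta_1=0$ and $J_1,\dots,J_m$ distinct. On that event $\|S_1\|=1/N$,
and for $2\le k\le m$ every coordinate of $S_k$ is $0$, $-k/N$ or
$1+(2-k)/N$. Thus $T_1>m$ there, and $P(T_1=1)\,ET_1\ge m/8$. The example
also shows that $T_{2r}$ cannot be replaced by $T_r$ in Lemma \ref{L1},
even at the cost of a constant factor.

\begin{thebibliography}{9}

\bibitem{da} A. de Acosta, Inequalities for $B$-valued random vectors with
applications to the strong law of large numbers, \emph{Ann. Probab.}
\textbf{9} (1981), 157--161.

\bibitem{dag} A. de Acosta and E. Gin\'e, Convergence of moments and
related functionals in the general central limit theorem in Banach
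spaces, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{48} (1979), 213--231.

\bibitem{g} P. S. Griffin, Pruitt's estimates in Banach space,
\emph{J. Theoret. Probab.} \textbf{23} (2010); arXiv:1105.2183.

\bibitem{hj} J. Hoffmann-J\o rgensen, Sums of independent Banach space
valued random variables, \emph{Studia Math.} \textbf{52} (1974),
159--186.

\bibitem{k} M. J. Klass, Uniform lower bounds for randomly stopped Banach
space-valued random sums, \emph{Ann. Probab.} \textbf{18} (1990),
790--809.

\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach
Spaces}, Springer, Berlin, 1991.

\bibitem{mp} B. Maurey and G. Pisier, S\'eries de variables al\'eatoires
vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des
espaces de Banach, \emph{Studia Math.} \textbf{58} (1976), 45--90.

\bibitem{p} W. E. Pruitt, The growth of random walks and L\'evy
processes, \emph{Ann. Probab.} \textbf{9} (1981), 948--956.

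\end{thebibliography}

\end{document}
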